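# Third-Order Minimax Change-Point Detection for Hidden Markov and Other Dependent Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1985 Pollak proved that, for i.i.d. data, a randomized Shiryaev–Roberts procedure minimizes the maximal conditional average detection delay to within $o(1)$ as the mean time to false alarm grows. We solve the same problem for dependent data. Under moment and nonarithmeticity conditions, the models covered include finite hidden Markov models with positive transition probabilities and stable Gaussian autoregressions. The minimax delay is determined up to $o(1)$. It is attained by a Shiryaev–Roberts procedure whose threshold is multiplied by an index of the current history. The index cannot be omitted: in a two-state hidden Markov model, the constant-threshold procedure, with or without a randomized start, exceeds the minimax delay by a constant that can be arbitrarily large.

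*Keywords and Phrases:* change-point detection, hidden Markov models, minimax delay, third-order optimality, Shiryaev–Roberts procedure, tests of power one, renewal theory.

## 1. Introduction

Observations $X_1,X_2,\dots$ arrive one at a time. The first $k$ follow a pre-change law and the rest follow a post-change law, where $k\ge0$ is unknown. Let $\mathbf P_k$ and $\mathbf E_k$ be the corresponding probability and expectation, with $k=\infty$ meaning no change. A detection procedure is a stopping time $\tau\ge1$ of $\mathcal F_n=\sigma(\mathcal F_0,X_1,\dots,X_n)$, where $\mathcal F_0$ carries an independent randomization. Pollak's minimax problem is to find
$$
\mathcal J(\gamma)=\inf_{\tau:\ \mathbf E_\infty\tau\ge\gamma}\mathrm{SADD}(\tau),\qquad
\mathrm{SADD}(\tau)=\sup_{k:\ \mathbf P_\infty(\tau>k)>0}\mathbf E_k(\tau-k\mid\tau>k).
$$

As $\gamma\to\infty$, a procedure is first-, second- or third-order minimax if its delay exceeds $\mathcal J(\gamma)$ by $o(\log\gamma)$, $O(1)$ or $o(1)$, respectively. A constant in the delay corresponds to a factor in the mean time to false alarm. Hence only a third-order result identifies the false alarm rate that is attainable at a given delay.

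For i.i.d. data, Pollak [14] proved third-order minimaxity of the Shiryaev–Roberts (SR) procedure with a quasi-stationary initial value. Tartakovsky, Pollak and Polunchenko [19] found the constant term of $\mathcal J(\gamma)$. Polunchenko and Tartakovsky [16] showed that Pollak's procedure need not be exactly minimax, and Tajer [17] recently characterized the exact i.i.d. value by a linear program.

For dependent data, the general optimality theory is of first order; see Lai [9] and Pergamenchtchikov and Tartakovsky [13]. Mei [11] showed that CUSUM and SR can fail even at that order for a non-ergodic model. Tartakovsky [18] obtained first-order Bayesian optimality under a bound on $\mathbf P_\infty(\tau<\infty)$ by comparing a mixture likelihood ratio with one-sided tests. In Section 5.4 of that paper, he left open whether CUSUM is asymptotically minimax when the pre-change data follow a hidden Markov model (HMM) and the post-change data are i.i.d.

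For HMMs, Fuh and Tartakovsky [6] proved first-order Bayesian optimality and derived higher-order approximations to the delay. Fuh [4, 5] studied the minimax problems. In [5] he states that the constant-threshold SR rule with a randomized start is third-order minimax for HMMs. Theorem 4 below shows that such a statement cannot hold in general. Bayes rules for dependent data are known to have state-dependent thresholds (Yakir [20], Fuh [5]), and this dependence does not become negligible as $\gamma\to\infty$.

Our main result, Theorem 3, is the expansion
$$
\mathcal J(\gamma)=\frac1I\Big[\log\frac\gamma I+\varkappa_\Gamma-H\Big]+o(1), \tag{1.1}
$$
together with a procedure that attains it. Here $I$ is the Kullback–Leibler rate, $\varkappa_\Gamma$ is a renewal constant of an optimal one-sided test, and $H$ is the limiting excess of the logarithm of the SR statistic over its linear trend. The procedure stops when the SR statistic reaches approximately $(\gamma/I)\,\Gamma$, where the index $\Gamma$ measures how quickly the current history promises further evidence. The question in [18] is also answered, for positive transition probabilities.

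## 2. The Detection Procedure

### 2.1. The model

A *history* $s$ is a finite, possibly empty, string of points of a $\sigma$-finite measure space $(\mathbb X,\mu)$. An initial segment of the string is marked pre-change and the remainder is marked post-change. The model is specified by positive, jointly measurable conditional densities $f_0(x\mid s)$ and $f_1(x\mid s)$, where $f_0$ ignores the marks.

Let $s_n^k$ be $X_1\cdots X_n$ with the first $k$ entries marked pre-change. Under $\mathbf P_k$, the conditional density of $X_n$ is $f_0(\cdot\mid s^k_{n-1})$ for $n\le k$ and $f_1(\cdot\mid s^k_{n-1})$ for $n>k$. The likelihood ratio of $\mathbf P_k$ to $\mathbf P_\infty$ on $\mathcal F_n$ is
$$
\Lambda_n^k=e^{Z_n^k}=\prod_{i=k+1}^n\frac{f_1(X_i\mid s^k_{i-1})}{f_0(X_i\mid s^k_{i-1})}.
$$

Starting from a history $s$, generate $Y_1,Y_2,\dots$ either from $f_1$, with post-change marks, or from $f_0$. Call the two laws $\mathsf Q^s$ and $\mathsf N^s$, and use square brackets for their expectations. Let $Z(y\mid s)$ be the log-likelihood ratio of a string $y$ for $\mathsf Q^s$ against $\mathsf N^s$. Put
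$$
s_n=sY_1\cdots Y_n,\qquad Z_n=Z(Y_1\cdots Y_n\mid s),\qquad Z(y)=Z(y\mid\varnothing).
$$
Write $s\sim_j s'$ if the last $j$ entries of $s$ and $s'$ agree, marks included.

We assume throughout that there are $d\ge1$, $C<\infty$, $\theta\in(0,1)$ and a measurable function $V\ge1$ of the last $d$ observations such that the following conditions hold.

**(C1) Forgetting.** If $s\sim_js'$ and $j\ge d$, then $|\log f_i(x\mid s)-\log f_i(x\mid s')|\le C\theta^j$ for $i=0,1$ and all $x$.

**(C2) Ergodicity.** For $\mathsf M=\mathsf Q$ and $\mathsf M=\mathsf N$, we have $\mathsf M^s[V(s_n)]\le C\theta^nV(s)+C$. The laws of $(Y_i)_{i>n}$ under $\mathsf M^s$ and $\mathsf M^{s'}$ differ by at most $C\theta^n(V(s)+V(s'))$ in total variation. For each $K$, the $\mathsf Q^s$-densities of $(Y_1,\dots,Y_d)$ with $V(s)\le K$ have a common positive measurable minorant.

**(C3) Separation and moments.** $\sup_s\mathsf Q^s[e^{-Z_n/2}]<1$ for some $n$, and $\mathsf Q^s[Z_1^4]\le CV(s)$.

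**(C4) Nonarithmeticity.** The periods generate a dense subgroup of $\mathbb R$. Here $t$ is a *period* if, for every $\varepsilon>0$, there are arbitrarily large $j$ such that, for some $i\ge1$, the set
$$
\{(y,w,y')\in\mathbb X^j\times\mathbb X^i\times\mathbb X^j:\ |Z(ywy')-Z(yy')-t|<\varepsilon\} \tag{2.1}
$$
has positive measure.

For i.i.d. data, (C4) is the usual requirement that $Z_1$ be nonarithmetic. The conditions are verified for specific models in Section 5.

Below, $C$ may change from line to line and $\theta$ may be increased. Summing (C1) gives numbers $\delta_j=C\theta^j$ such that, for $s\sim_js'$ and $j\ge d$,
$$
\Big|\log\frac{d\mathsf Q^s}{d\mathsf Q^{s'}}\Big|\le\delta_j,\qquad
\Big|\log\frac{d\mathsf N^s}{d\mathsf N^{s'}}\Big|\le\delta_j,\qquad
|Z(y\mid s)-Z(y\mid s')|\le\delta_j. \tag{2.2}
$$

### 2.2. The procedure

Define the index
$$
\Gamma(s)=\sup_\sigma\frac{\mathsf N^s(\sigma=\infty)}{\mathsf Q^s[\sigma]}, \tag{2.3}
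$$
where $\sigma\ge1$ ranges over stopping times of $(Y_i)$ with $\mathsf Q^s[\sigma]<\infty$. This is the largest probability of avoiding an alarm under no change, per unit of expected delay under a change. It has the form of a Gittins index [7] and does not depend on $\gamma$.

Call a positive measurable function $\beta$ of histories a *boundary* if $|\log\beta|\le c$ for some $c$ and
$$
\omega_j:=\sup_{s\sim_js'}|\log\beta(s)-\log\beta(s')|\to0 .
$$
Lemma 4 shows that $\Gamma$ is a boundary. For an $\mathcal F_0$-measurable head start $r\ge0$, as in [12], put
$$
R_n=r\Lambda_n^0+\sum_{k=0}^{n-1}\Lambda_n^k,\qquad
T(A,r,\beta)=\min\{n\ge1:R_n\ge A\beta(s_n^0)\}. \tag{2.4}
$$
The proposed procedure uses $\beta=\Gamma$. The classical one uses $\beta\equiv1$.

Changing measure on each event $\{\tau=n\}$ gives, for every procedure $\tau$,
$$
\mathbf P_\infty(\tau<\infty)=\mathbf E_0[r/R_\tau;\ \tau<\infty]+\sum_{k\ge0}\mathbf E_k[1/R_\tau;\ k<\tau<\infty]. \tag{2.5}
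$$

## 3. The One-Sided Test

The proofs of Lemmas 1–3 are given in the Appendix. Call a function $\phi$ of histories *regular* if $|\phi|\le CV^{1/2}$ and
$$
\operatorname{var}_j\phi:=\sup_{s\sim_js'}|\phi(s)-\phi(s')|/V(s)\to0 .
$$
When the law is $\mathsf N$, it suffices that $\phi$ be defined on histories with only pre-change marks.

**Lemma 1.** *Let $\mathsf M$ be $\mathsf Q$ or $\mathsf N$.*

*(i) For every regular $\phi$ there is a constant $\mathsf M(\phi)$ such that, for $n\ge2d$,*
$$
|\mathsf M^s[\phi(s_n)]-\mathsf M(\phi)|\le C\big(\operatorname{var}_{\lfloor n/2\rfloor}\phi+\theta^{n/4}\big)V(s).
$$

*(ii) For every stopping time $\rho$, $\ \mathsf M^s\big[\sum_{n\le\rho}V(s_n)\big]\le C(V(s)+\mathsf M^s[\rho])$.*

*(iii) $\mathsf Q^s[e^{-Z_n/2}]=\mathsf N^s[e^{Z_n/2}]\le C\theta^n$.*

*(iv) There are a number $I\in(0,\infty)$ and a regular function $h$, with $|h|\le CV^{1/4}$, such that $|\mathsf Q^s[Z_n]-nI-h(s)|\le C\theta^{n/4}V(s)$. If $\mathsf Q^s[\rho]<\infty$, then*
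$$
I\,\mathsf Q^s[\rho]=\mathsf Q^s[Z_\rho+h(s_\rho)]-h(s). \tag{3.1}
$$

For a boundary $\beta$, define the one-sided test
$$
\sigma(b)=\sigma_\beta(b)=\min\{n\ge0:Z_n\ge b+\log\beta(s_n)\}
$$
and the functions
$$
\begin{aligned}
g_1(b,s)&=I\,\mathsf Q^s[\sigma(b)]-b+h(s)=\mathsf Q^s[Z_{\sigma(b)}-b+h(s_{\sigma(b)})],\\
g_2(b,s)&=e^b\,\mathsf N^s(\sigma(b)<\infty)=\mathsf Q^s[e^{b-Z_{\sigma(b)}}].
\end{aligned}
$$

**Lemma 2.** *For all $b$ and $s$, $\ \mathsf Q^s[\sigma(b)]\le C(1+b^+)$. For $b\ge0$,*
$$
\mathsf Q^s\big[(Z_{\sigma(b)}-b)^2+V(s_{\sigma(b)})^{1/2}\big]\le CV(s). \tag{3.2}
$$
*Consequently, $|g_1(b,s)|\le C(V(s)^{1/2}+b^-)$ and $0\le g_2\le e^c$.*

**Lemma 3.** *There are constants $\varkappa_\beta\in\mathbb R$ and $\zeta_\beta>0$ such that $g_1(b,s)\to\varkappa_\beta$ and $g_2(b,s)\to\zeta_\beta$ as $b\to\infty$, uniformly on every set $\{V(s)\le K\}$.*

The index solves a testing problem whose i.i.d. version is classical; see Lorden [10]. State-dependent thresholds for tests on Markov data also appear in Fauß and Zoubir [2]. Let
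$$
v(b,s)=\inf_{\sigma\ge0}\mathsf Q^s[\sigma+e^{b-Z_\sigma}],
$$
the infimum being over stopping times with finite mean.

**Lemma 4.** *The index $\Gamma$ is a boundary, $\Gamma\le1$, and $\sigma_\Gamma(b)$ attains $v(b,s)$. Moreover, $0\le v(b+t,s)-v(b,s)\le Ct$ for $t\ge0$, and $\zeta_\Gamma=1/I$.*

*Proof.* Clearly $\Gamma\le1$. Taking $\sigma=\min\{n:Z_n\ge1\}$ in (2.3) and using Lemma 2 gives $\Gamma\ge(1-e^{-1})/C$. By (2.2), $|\log\Gamma(s)-\log\Gamma(s')|\le2\delta_j$ when $s\sim_js'$ and $j\ge d$.

Set $v_0=0$ and
$$
v_{l+1}(b,s)=\min\{e^b,\ 1+\mathsf Q^s[v_l(b-Z_1,s_1)]\}. \tag{3.3}
$$
The measurable functions $v_l$ increase to a fixed point $v_\infty\le v$ of (3.3). Let $\sigma^*$ be the first $n$ at which $v_\infty(b-Z_n,s_n)=e^{b-Z_n}$. Iterating the fixed point equation gives
$$
v_\infty(b,s)\ge\mathsf Q^s\big[\sigma^*\wedge l+e^{b-Z_{\sigma^*}}1_{\{\sigma^*\le l\}}\big].
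$$
Letting $l\to\infty$ shows that $v_\infty=v$ and that $\sigma^*$ is optimal.

Next, $v(b,s)=e^b$ if and only if $\mathsf Q^s[\sigma]\ge e^b\mathsf N^s(\sigma=\infty)$ for all $\sigma\ge1$, that is, if and only if $e^b\Gamma(s)\le1$. Hence $\Gamma$ is measurable and $\sigma^*=\sigma_\Gamma(b)$.

Using $\sigma_\Gamma(b)$ at the level $b+t$ gives, for all real $t$,
$$
v(b+t,s)-v(b,s)\le(e^t-1)g_2(b,s).
$$
Since $g_2$ is bounded, subdividing $[b,b+t]$ yields the Lipschitz bound. Finally, $v(b,s)=\mathsf Q^s[\sigma_\Gamma(b)]+g_2(b,s)$. By Lemma 3, letting $b\to\infty$ in the last display gives $t/I\le(e^t-1)\zeta_\Gamma$ for every real $t$. This forces $\zeta_\Gamma=1/I$. ∎

## 4. Asymptotic Optimality and Asymptotic Performance

### 4.1. Reduction to the one-sided test

Fix $m\ge d$. For a change point $k$, put
$$
k'=k+2m,\qquad S_k=s^k_{k'},\qquad
U_k=\log\sum_{j\ge0:\,|j-k|\le m}\Lambda^j_{k'},\qquad
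\tilde Z_n=Z^k_{k'+n}-Z^k_{k'}.
$$
Under $\mathbf P_k$, given $\mathcal F_{k'}$, the process $\tilde Z$ is distributed as $Z$ under $\mathsf Q^{S_k}$. Define the stopping time
$$
\nu_k(b)=k'+\sigma_\beta(b-U_k),
$$
where the test is started from $S_k$ and run on the observations after $k'$. Also put
$$
\xi_k^j=\sup_{n\ge j\vee k}(\Lambda_n^j/\Lambda_n^k)^{1/2},\qquad
\xi_k=\sqrt r\,\xi_k^0+\sum_{j\ge0:\,|j-k|>m}\xi_k^j .
$$

For $|j-k|\le m$ we have $s^j_{k'}\sim_mS_k$. Using (2.2), the inequality $e^{U_k+\tilde Z_n}\ge\Lambda^k_{k'+n}$, and $\log(1+x)\le\sqrt x$, we obtain
$$
-\delta_m\le\log R_{k'+n}-U_k-\tilde Z_n\le\delta_m+\xi_k,\qquad n\ge0. \tag{4.1}
$$

The ratio $\Lambda_n^j/\Lambda_n^k$ is a positive $\mathbf P_k$-martingale. By Ville's maximal inequality,
$$
\mathbf E_k(\xi_k^j\mid\mathcal F_{j\vee k})\le2(\Lambda^j_{j\vee k}/\Lambda^k_{j\vee k})^{1/2}.
$$
Let $\tau$ be any procedure and $p_k=\mathbf P_\infty(\tau>k)$. Since $\{\tau>k\}\subset\{\tau>j\}$ for $j<k$, Lemma 1(iii) gives
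$$
\mathbf E_k[\xi_k;\ \tau>k]\le C\Big(\theta^k\,\mathbf E\sqrt r+\theta^mp_k+\sum_{j<k-m}\theta^{k-j}p_j\Big), \tag{4.2}
$$
with $C$ independent of $m$.

For a set $\mathcal K$ of change points, define a probability $\bar{\mathbf P}$ on pairs consisting of a change point and a sample path by
$$
\bar{\mathbf E}\,\Phi_k=\sum_{k\in\mathcal K}\mathbf E_k[\Phi_k;\ \tau>k]\Big/\sum_{k\in\mathcal K}p_k .
$$
We consider sequences of pairs $(\tau,\mathcal K)$ of two kinds:

- **(a)** $\mathcal K=\{0,1,\dots\}$, and $\mathbf E_\infty\tau$ is finite and tends to infinity;
- **(b)** $\mathcal K=\{k\}$ with $k\to\infty$, and $\inf_jp_{j+1}/p_j\to1$.

In case (a), $\bar{\mathbf E}(\tau-k)\le\mathrm{SADD}(\tau)$. This averaged delay is the criterion studied by Pollak and Tartakovsky [15].

**Lemma 5.** *With $r=0$ in $R_n$, the limit*
$$
H=\lim_{k\to\infty}\lim_{n\to\infty}(\mathbf E_k\log R_{k+n}-nI) \tag{4.3}
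$$
*exists. There are constants $H_m$, with $|H_m-H|\le C\theta^m$, for which the following statements hold when $m$ is fixed and $b\to\infty$.*

*(i) In cases (a) and (b),*
$$
I\,\bar{\mathbf E}[\nu_k(b)-k]=b+\varkappa_\beta-H_m+o(1),\qquad \bar{\mathbf E}\,g_2(b-U_k,S_k)\to\zeta_\beta .
$$

*(ii) In case (a), if $\mathbf E\sqrt r=o(\mathbf E_\infty\tau)$ and $b=O(\log\mathbf E_\infty\tau)$, then*
$$
\limsup\bar{\mathbf E}\,\xi_k\le C\theta^m,\qquad \bar{\mathbf E}[\nu_k(b)-k;\ \tau<k']\to0 .
$$
*In particular, $\bar{\mathbf P}(\tau<k')\to0$.*

*Proof.* Put $W_k=U_k+h(S_k)-2mI$, $B_k=U_k^2+V(S_k)$ and $V_j=V(s_j^\infty)$.

The difference $U_k-Z^k_{k'}$ is the logarithm of a variable that is at least $1$. This variable has conditional $\mathbf P_k$-mean at most $2m+1$ given $\mathcal F_{(k-m)^+}$. Hence (C2) and (C3) give
$$
W_k^2\le C_mB_k,\qquad \mathbf E_k(B_k\mid\mathcal F_{(k-m)^+})\le C_mV_{(k-m)^+}. \tag{4.4}
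$$
For $k\ge m$, write $\mathbf E_k(W_k\mid\mathcal F_{k-m})=\phi_m(s^\infty_{k-m})$. The function $\phi_m$ is regular by (2.2), (4.4) and the regularity of $h$. Set $H_m=\mathsf N(\phi_m)$, so that $\mathbf E_kW_k\to H_m$.

Take expectations in (4.1) with $r=0$. By (4.2) with $\tau=\infty$ and by Lemma 1(iv), every limit point of $\mathbf E_k\log R_{k+n}-nI$ as $n\to\infty$ is within $C\theta^m$ of $\mathbf E_kW_k$. Since $m$ is arbitrary, both limits in (4.3) exist and $|H_m-H|\le C\theta^m$.

(i) Let $a_j=\mathbf E_\infty[V_j;\ \tau>j]$ and fix $l\ge m+2d$. We claim that
$$
\frac{\sum_{k\in\mathcal K,\,k\ge l}(p_{k-l}-p_k)}{\sum_{k\in\mathcal K}p_k}\to0,\qquad
\limsup\frac{\sum_{k\in\mathcal K,\,k\ge l}a_{k-l}}{\sum_{k\in\mathcal K}p_k}\le C, \tag{4.5}
$$
with $C$ independent of $l$.

In case (a), the first numerator is at most $l$, and the second statement follows from Lemma 1(ii). In case (b), the first statement is immediate. For the second, choose $L$ with $C\theta^L\le1/2$ in (C2). Then $a_{j+L}\le a_j/2+Cp_j$. Eventually, therefore, $a_{j+L}/p_{j+L}\le\frac34a_j/p_j+C$ for all $j$, so $a_j/p_j\le C$.

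For $k\ge l$, (4.4) gives $\mathbf E_k[B_k;\ \tau>k-l]\le C_ma_{k-l}$. By Lemma 1(i) and the Cauchy–Schwarz inequality,
$$
\big|\mathbf E_k[W_k-H_m;\ \tau>k]\big|\le\varepsilon_la_{k-l}+C_m\{a_{k-l}(p_{k-l}-p_k)\}^{1/2},
$$
where $\varepsilon_l\to0$ as $l\to\infty$. The terms with $k<l$ are negligible in case (a) and eventually absent in case (b). Sum over $\mathcal K$, apply the Cauchy–Schwarz inequality and (4.5), and let $l\to\infty$. This yields
$$
\bar{\mathbf E}B_k=O(1),\qquad \bar{\mathbf E}W_k\to H_m. \tag{4.6}
$$

By the definition of $g_1$,
$$
I\,\mathbf E_k(\nu_k(b)-k\mid\mathcal F_{k'})=b-W_k+g_1(b-U_k,S_k).
$$
By (4.6) and Lemma 3, $g_1(b-U_k,S_k)\to\varkappa_\beta$ in $\bar{\mathbf P}$-probability. By Lemma 2, its square is at most $CB_k$, so its expectation converges too. The same argument applies to the bounded function $g_2$.

(ii) The first assertion follows by summing (4.2). For the second, put $\gamma'=\mathbf E_\infty\tau$. A change of measure, as in Lai [9], gives
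$$
\mathbf P_k(k<\tau<k')\le\sqrt{\gamma'}\,(p_k-p_{k'})+\mathbf P_k\Big(\tau>k,\ \max_{k<n\le k'}Z_n^k>\tfrac12\log\gamma'\Big).
$$
The last probability is at most $C_ma_k/\log^4\gamma'$. Summing over $k$ gives $\bar{\mathbf P}(\tau<k')=O(\log^{-4}\gamma')$. Since $\mathbf E_k(\nu_k(b)-k\mid\mathcal F_{k'})\le C_m(b+|U_k|)$, the assertion follows from (4.6) and the Cauchy–Schwarz inequality. ∎

### 4.2. The asymptotic lower bound

**Theorem 1.** *Under (C1)–(C4), as $\gamma\to\infty$,*
$$
\mathcal J(\gamma)\ge I^{-1}[\log(\gamma/I)+\varkappa_\Gamma-H]+o(1).
$$

*Proof.* Take any sequence of procedures with $\mathbf E_\infty\tau\ge\gamma\to\infty$ and finite SADD. If $\mathbf E_\infty\tau=\infty$, replace $\tau$ by $\tau\wedge n$ for a large $n$. This preserves the constraint and does not increase SADD. We are then in case (a).

Take $r=0$, $\beta=\Gamma$ and $b=\log(\gamma/I)$. By (2.5), $\bar{\mathbf E}[1/R_\tau]\le1/\gamma$. Hence
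$$
\mathrm{SADD}(\tau)+1/I\ge\bar{\mathbf E}[\tau-k+e^b/R_\tau]. \tag{4.7}
$$

On $\{\tau\ge k'\}$, put $u=b-U_k-\tilde Z_{\tau-k'}$. By (4.1), the inequality $v(x,s)\le e^x$, and Lemma 4,
$$
e^b/R_\tau\ge e^{u-\delta_m-\xi_k}\ge v(u-\delta_m-\xi_k,s^k_\tau)\ge v(u,s^k_\tau)-C(\delta_m+\xi_k).
$$
Waiting until $\tau$ and then continuing optimally is one strategy in the testing problem started at $k'$. Therefore, on $\{\tau\ge k'\}$,
$$
\mathbf E_k[\tau-k'+v(u,s_\tau^k)\mid\mathcal F_{k'}]\ge v(b-U_k,S_k).
$$
By Lemma 4, the right side equals $\mathbf E_k(\nu_k(b)-k'\mid\mathcal F_{k'})+g_2(b-U_k,S_k)$. Thus the right side of (4.7) is at least
$$
\bar{\mathbf E}\big[\nu_k(b)-k+g_2(b-U_k,S_k);\ \tau\ge k'\big]-C(\delta_m+\bar{\mathbf E}\xi_k).
$$
By Lemma 5 and $\zeta_\Gamma=1/I$, this is at least
$$
I^{-1}(b+\varkappa_\Gamma-H)+1/I-C\theta^m+o(1).
$$
Letting $m\to\infty$ completes the proof. ∎

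### 4.3. Operating characteristics

**Theorem 2.** *Let $\beta$ be a boundary and $T=T(A,r,\beta)$, where $A\to\infty$ and $\mathbf Er=o(A)$. Then:*

*(i) $\mathbf E_\infty T\sim A/\zeta_\beta$;*

*(ii) $\mathrm{SADD}(T)\ge I^{-1}[\log A+\varkappa_\beta-H]+o(1)$;*

*(iii) equality holds in (ii) if $r\to\infty$ in probability.*

*Statement (ii) also holds if the assumption on $r$ is replaced by $\mathbf Er=O(A)$ and $A=O(\mathbf E_\infty T)$.*

*Proof.* Put $b=\log A$. We first check that $\mathbf E_\infty T<\infty$ for every $A$ and $r$. Fix $K$ and let $\rho$ be the first time that $Z_n\ge b+c$. By Lemma 2, there is an $n_0$ such that $\mathsf Q^s(\rho\le n_0,\ Z_\rho\le n_0)\ge1/2$ whenever $V(s)\le K$. Hence $\mathsf N^s(\rho\le n_0)\ge e^{-n_0}/2$, and
$$
\mathbf P_\infty(k<T\le k+n_0)\ge\tfrac12e^{-n_0}\,\mathbf P_\infty(T>k,\ V_k\le K).
$$
Summing over $k$ shows that the expected number of $k<T$ with $V_k\le K$ is finite. For large $K$, Lemma 1(ii) bounds the expected number of $k<T\wedge n$ with $V_k>K$ by $\frac12(1+\mathbf E_\infty(T\wedge n))$. Finiteness follows.

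Since $A/R_T\le e^c$, the first term on the right of (2.5) tends to zero. Taking $\mathcal K=\{0,1,\dots\}$, we get
$$
\mathbf E_\infty T\cdot\bar{\mathbf E}[A/R_T]=A(1+o(1)). \tag{4.8}
$$
In particular, $A=O(\mathbf E_\infty T)$. Thus, under either set of assumptions, all of Lemma 5 applies in case (a).

Let $\eta_m=\delta_m+\omega_m+\theta^{m/2}$ and $\nu^\pm=\nu_k(b\pm\eta_m)$. For $n\ge k'$ we have $s_n^0\sim_ms_n^k$. By (4.1), therefore,
$$
T\le\nu^+\ \text{ always},\qquad T\ge\nu^-\ \text{ on }\{T\ge k',\ \xi_k\le\theta^{m/2}\}. \tag{4.9}
$$
Lemma 5(i) gives
$$
\bar{\mathbf P}(\nu^+\ne\nu^-)\le\bar{\mathbf E}(\nu^+-\nu^-)=2\eta_m/I+o(1).
$$
Together with Lemma 5(ii), this shows that the event
$$
\mathcal E=\{T\ge k',\ \xi_k\le\theta^{m/2},\ \nu^+=\nu^-\}
$$
satisfies $\limsup\bar{\mathbf P}(\mathcal E^c)\le C\eta_m$. On $\mathcal E$ we have $T=\nu^+$.

(i) On $\mathcal E$, the variables $A/R_T$ and $\exp\{b+\eta_m-U_k-\tilde Z_{\nu^+-k'}\}$ agree within a factor $e^{2\eta_m}$. Both are always at most $e^c$. The second has conditional mean $g_2(b+\eta_m-U_k,S_k)$ given $\mathcal F_{k'}$. Apply Lemma 5(i) and let $m\to\infty$ to get $\bar{\mathbf E}[A/R_T]\to\zeta_\beta$. Now use (4.8).

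(ii) On $\{k'\le T<\nu^+\}$, by (4.1), the test $\nu^+$ is at distance at most $C+\xi_k$ from its boundary at time $T$. Lemmas 2 and 5(ii) give
$$
\bar{\mathbf E}(\nu^+-T)\le C\,\bar{\mathbf P}(\mathcal E^c)+C\,\bar{\mathbf E}\xi_k+\bar{\mathbf E}[\nu^+-k;\ T<k']\le C\eta_m+o(1).
$$
Since $\mathrm{SADD}(T)\ge\bar{\mathbf E}(T-k)$, the assertion follows from Lemma 5(i) on letting $m\to\infty$.

(iii) We first bound the false alarm hazard. Let $p_k=\mathbf P_\infty(T>k)$. Markov's inequality for $R_k^{1/2}$ and Lemma 1(iii) give
$$
p_{k-1}-p_k\le CA^{-1/2}\Big(\theta^k\,\mathbf E\sqrt r+\sum_{j<k}\theta^{k-j}p_j\Big).
$$
Fix $\theta_1\in(\theta,1)$. If $p_j\ge\theta_1p_{j-1}$ for $1\le j<k$, the right side is at most $CA^{-1/2}(1+\mathbf E\sqrt r)\,p_{k-1}$. The coefficient of $p_{k-1}$ tends to zero uniformly in $k$. Induction therefore gives $\inf_kp_k/p_{k-1}\to1$.

It suffices to bound $\mathbf E_k(T-k\mid T>k)$ along sequences in which $k=k(A)$ either tends to infinity or is constant. If $k\to\infty$, we are in case (b), and the bound follows from $T\le\nu^+$ and Lemma 5(i).

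If $k$ is constant, put
$$
u=\min\big\{b/2,\ \log^+\!\big(re^{-\delta_m}\Lambda^0_{k'}/\Lambda^k_{k'}\big)\big\}.
$$
By (2.2), $\log R_{k'+n}\ge Z^k_{k'}+\tilde Z_n+u$. Hence $T\le k'+\sigma(b+\omega_m-Z^k_{k'}-u)$, and Lemma 2 gives
$$
I\,\mathbf E_k(T-k\mid T>k)\le b-\mathbf E_k(u\mid T>k)+O(1).
$$
Here $p_k\to1$, $u\ge0$, and $u\to\infty$ in probability. So the right side is eventually below $b+\varkappa_\beta-H$. ∎

### 4.4. Third-order optimality

**Theorem 3 (Third-Order Minimaxity).** *Assume (C1)–(C4). Then the expansion (1.1) holds. Let $r_\gamma\to\infty$ be any numbers with $r_\gamma=o(\gamma)$. There are thresholds $A_\gamma\sim\gamma/I$ for which $T_\gamma=T(A_\gamma,r_\gamma,\Gamma)$ satisfies $\mathbf E_\infty T_\gamma\ge\gamma$. For any such thresholds,*
$$
\mathrm{SADD}(T_\gamma)=\mathcal J(\gamma)+o(1).
$$

*Proof.* By Theorem 2(i) and $\zeta_\Gamma=1/I$, the threshold $(1+\varepsilon)\gamma/I$ satisfies the constraint for large $\gamma$, for each $\varepsilon>0$. Let $\varepsilon\to0$ slowly to obtain $A_\gamma$. The delay in Theorem 2(iii) then matches the lower bound in Theorem 1. ∎

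The same argument identifies the price of any other boundary.

**Corollary 1.** *Among the procedures $T(A,r,\beta)$ with $\mathbf Er=o(A)$ and $\mathbf E_\infty T\ge\gamma$, the smallest delay is $\mathcal J(\gamma)+\mathcal L(\beta)/I+o(1)$, where*
$$
\mathcal L(\beta)=\varkappa_\beta-\varkappa_\Gamma+\log(I\zeta_\beta)\ge0 .
$$

Thus, at equal delays, the index multiplies the mean time to false alarm by $e^{\mathcal L(\beta)}$ asymptotically.

**Remark 1.** For i.i.d. data, $\Gamma$ is the constant $I\zeta_1$, where the subscript $1$ refers to $\beta\equiv1$. Then (1.1) reduces to the formula in [19]. That paper established third-order optimality of a deterministic head start under the conjecture that the worst change point is at infinity. Theorem 3 removes the need for this conjecture when $r_\gamma\to\infty$ and the fourth moment is finite.

## 5. Examples

### 5.1. Hidden Markov models

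Let a finite hidden chain have transition matrices $\mathbf A_0$ before the change, $\mathbf B$ at the change, and $\mathbf A_1$ afterwards, all with positive entries. The two state spaces may differ. Let the emission densities $e_{0,i}$ and $e_{1,i}$ be positive, and put $\bar e_l=\sum_ie_{l,i}$. Assume that the pre- and post-change stationary laws of the observations differ, and that
$$
\int\log^4(\bar e_1/\bar e_0)\,\bar e_1\,d\mu<\infty .
$$
We check the conditions with $V\equiv1$ and $d=1$.

By Birkhoff's theorem [1], a positive matrix is a strict contraction in Hilbert's projective metric and has an image of finite diameter. Positive diagonal matrices preserve this metric. Hence the predictive distributions of the hidden state after two histories $s\sim_js'$ are within $C\theta^j$ in this metric. This gives (C1), in fact for all $j\ge0$.

Each $f_l(x\mid s)$ is within constant factors of $\bar e_l(x)$, and the hidden chains are uniformly ergodic. This gives (C2) and the moment bound in (C3).

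The empirical frequency of some cylinder set has different limits under $\mathsf Q^s$ and $\mathsf N^s$, with convergence in probability uniform in $s$. So the Hellinger affinity $\mathsf Q^s[e^{-Z_n/2}]$ tends to zero uniformly, which completes (C3).

Condition (C4) is automatic when $\mathbb X$ is Euclidean, $\mu$ is Lebesgue measure, and the emission densities are continuous. Indeed, $Z(ywy')-Z(yy')$ is then continuous and lies within a fixed constant $C$ of $Z(w)$. On $\mathbb X^i$, the function $Z(w)$ takes a value at most $0$ and a value at least $iI-C$. By connectedness, every sufficiently large $t$ is a period.

The procedure is recursive; compare Dayanik and Goulding [3]. Let $\mathbf p_n$ be the row vector of the filter under $\mathbf P_\infty$, and let $\mathbf D_n=\operatorname{diag}(e_{1,i}(X_n))$. Then $R_n$ is the sum of the entries of $\mathbf R_n$, where
$$
\mathbf R_1=\frac{(1+r)\,\mathbf p_0\mathbf B\mathbf D_1}{f_0(X_1\mid\varnothing)},\qquad
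\mathbf R_n=\frac{(\mathbf R_{n-1}\mathbf A_1+\mathbf p_{n-1}\mathbf B)\,\mathbf D_n}{f_0(X_n\mid s^\infty_{n-1})}.
$$
The index $\Gamma(s_n^0)$ is a fixed function of the two filters under $\mathbf P_\infty$ and $\mathbf P_0$. It is determined by the iteration (3.3).

**Corollary 2.** *In this model, under (C4), the CUSUM procedure $\tau=\min\{n:\max_{k<n}\Lambda_n^k\ge\gamma\}$ is second-order minimax for both Pollak's and Lorden's criteria.*

*Proof.* With $r=0$ we have $R_\tau\ge\gamma$, so (2.5) gives $\mathbf E_\infty\tau\ge\gamma$. By Lemma 2,
$$
\mathbf E_k[(\tau-k)^+\mid\mathcal F_k]\le I^{-1}\log\gamma+C\quad\text{for all }k .
$$
Lorden's risk is the supremum over $k$ of the essential supremum of the left side. For every procedure it is at least SADD. Now apply Theorem 1. ∎

Taking a single post-change hidden state gives the model singled out in [18].

### 5.2. Gaussian autoregressions

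Let
$$
X_n=a_{l,0}+\sum_{i=1}^da_{l,i}X_{n-i}+\varsigma_l\epsilon_n ,
$$
with zero initial values, $\varsigma_l>0$, and i.i.d. standard normal $\epsilon_n$. Here $l=0$ before the change and $l=1$ afterwards. Suppose that both recursions are stable and that their parameter vectors differ. Take $V=1+\|x\|^8$, where $x$ is the vector of the last $d$ observations.

Condition (C1) is trivial. For $n\ge d$, the vector $x$ at time $n$ is Gaussian, with a uniformly nondegenerate covariance that does not depend on $s$. The dependence of its mean on $s$ decays geometrically. This gives (C2). The moment bound holds because $Z_1$ is quadratic.

If $D(s)$ is the difference between the two conditional means, the one-step affinity is
$$
\alpha(s)=\Big(\frac{2\varsigma_0\varsigma_1}{\varsigma_0^2+\varsigma_1^2}\Big)^{1/2}\exp\Big\{-\frac{D(s)^2}{4(\varsigma_0^2+\varsigma_1^2)}\Big\}.
$$
Either $\alpha$ is bounded away from $1$, or $D(s_d)$ is Gaussian with a fixed positive variance. In both cases
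$$
\sup_s\mathsf Q^s[e^{-Z_{d+1}/2}]\le\sup_s\mathsf Q^s[\alpha(s_d)^2]^{1/2}<1 .
$$

For (C4), note that $Z(ywy')-Z(yy')$ is a polynomial that does not depend on $j\ge d$. Suppose it were constant for each length $i$ of $w$. Then $Z(w\mid y)$, for fixed $y$, would equal a constant $c_i$ plus a fixed function of the last $d$ entries of $w$. So $Z_i-c_i$ would be tight under both $\mathsf Q^y$ and $\mathsf N^y$. This contradicts Lemma 1(iii), by which $Z_i\to+\infty$ in probability under the first law and $Z_i\to-\infty$ under the second. Hence the periods contain an interval.

Theorem 3 therefore applies to arbitrary changes of the intercept, coefficients and variance that preserve stability. The index is a function of the last $d$ observations.

### 5.3. The loss of a constant threshold

Let $J_n\in\{0,1\}$ be a stationary hidden chain that switches state with probability $p\in(0,1/3)$ at each step, regardless of the change. We observe $X_n=(O_n,X_n')$, where $O_n$ is $J_n$ flipped independently with probability $p$. Given these variables, $X_n'$ is $\mathcal N(0,1)$ before the change and $\mathcal N(O_n,1)$ afterwards.

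This is an HMM as in Section 5.1. The log-likelihood ratio increments are $\Delta Z_n=O_n(X'_n-\frac12)$, so $I=1/4$ and every real number is a period. The statistic obeys the classical recursion $R_n=(1+R_{n-1})e^{\Delta Z_n}$, with $R_0=r$.

**Theorem 4.** *There is an absolute constant $C_0$ such that, in this model,*
$$
\mathcal L(1)\ge\tfrac12\log(1/p)-C_0 .
$$
*For fixed $p$, every family of constant-threshold procedures $T=T(A,r,1)$ with $\mathbf E_\infty T\ge\gamma$ and arbitrary, possibly random, head starts $r\in[0,A]$ satisfies*
$$
\liminf_{\gamma\to\infty}\,[\mathrm{SADD}(T)-\mathcal J(\gamma)]\ge2\log(1/p)-4C_0 .
$$

*Proof.* The nonzero post-change increments are i.i.d. $\mathcal N(\frac12,1)$. Hence $\zeta_1$, which depends only on the overshoot, does not depend on $p$. It remains to bound $\varkappa_1-\varkappa_\Gamma$.

Let $\pi(s)$ be the conditional probability that the current hidden state is $1$. The laws $\mathsf Q^s$ and $\mathsf N^s$ agree as long as all new values $O_i$ are zero. A value $O_i=1$ requires an initial hidden state $1$, a switch, or a flip. Therefore, by Wald's identity,
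$$
\mathsf N^s(\sigma=\infty)\le\mathsf Q^s(O_i=1\text{ for some }1\le i\le\sigma)\le\pi(s)+2p\,\mathsf Q^s[\sigma].
$$
It follows that $\Gamma\le\pi+2p$.

Work under $\mathsf Q=\mathsf Q^\varnothing$. For $n\ge1$, we have $\mathsf Q(O_n=0)=\frac12$ and $\mathsf Q[\pi(s_n)\mid O_n=0]=p$. Jensen's inequality and $\Gamma\le1$ give
$$
\mathsf Q[-\log\Gamma(s_n)]\ge\tfrac12\log\frac1{3p}.
$$

Put $M_n=\max_{i\le n}(Z_i-\log\Gamma(s_i))$ and $M_n'=\max_{i\le n}Z_i$. Given the sequence $(O_i)$, the process $\exp(Z_{n-i}-Z_n)$, $0\le i\le n$, is a martingale in $i$ with mean one. Ville's inequality gives $\mathsf Q[M_n'-Z_n]\le1$. Hence
$$
\mathsf Q[M_n-M_n']\ge\tfrac12\log\frac1{3p}-1. \tag{5.1}
$$

Now $\sigma_1(b)-\sigma_\Gamma(b)=\#\{n\ge0:M'_n<b\le M_n\}$. With $N=\lfloor(1-\varepsilon)B/I\rfloor$, this gives
$$
\int_0^B(\sigma_1(b)-\sigma_\Gamma(b))\,db\ge1_{\{M_N\le B\}}\sum_{n=1}^N(M_n-M_n').
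$$
The summands are nonnegative and bounded, and $\mathsf Q(M_N\le B)\to1$ by the strong law. Take expectations, multiply by $I/B$, and let $B\to\infty$ and then $\varepsilon\to0$. Lemma 3 shows that $\varkappa_1-\varkappa_\Gamma$ is at least the right side of (5.1). This proves the bound on $\mathcal L(1)$.

For the second assertion, $T\le T(A,0,1)$. So $A\to\infty$, and Theorem 2(i) gives $A\ge(1+o(1))\zeta_1\gamma$. On the event $\{O_1=1,\ X_1'<-1\}$, which has a fixed positive probability, $R_1\le A/2$. Since $R_n-n$ is a $\mathbf P_\infty$-martingale, the conditional mean of $T$ on this event is at least $A/2$. Thus $A=O(\mathbf E_\infty T)$. The last sentence of Theorem 2 and (1.1) now show that the excess delay is at least $\mathcal L(1)/I+o(1)$. ∎

## 6. Concluding Remarks

1. In the model of Section 5.3, the proposed procedure achieves the delay of the constant-threshold procedure with a mean time to false alarm that is asymptotically larger by a factor of at least $e^{-C_0}p^{-1/2}$. When the filter indicates a long uninformative period, waiting is expensive, and it is optimal to stop on less evidence.

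2. Some ergodicity is needed, as the example of Mei [11] shows. The uniform forgetting in (C1) is a further restriction. It excludes general Kalman filter models and some HMMs with zero transition probabilities, and we make no claim for these.

3. The remainder in (1.1) is obtained without a rate. For Lorden's criterion, only the second-order statement of Corollary 2 is proved here.

## Appendix

**Proof of Lemma 1.** (i) Put $j=\lfloor n/2\rfloor$. Replacing $s_n$ by its last $j$ entries changes $\mathsf M^s[\phi(s_n)]$ by at most $CV(s)\operatorname{var}_j\phi$. By (C2) and the Cauchy–Schwarz inequality, the resulting expectations from $s$ and $s'$ differ by at most $C\theta^{n/4}(V(s)+V(s'))$. Taking for $s'$ the random history $s_l$ shows that $\mathsf M^s[\phi(s_n)]$ is a Cauchy sequence, with the stated rate and a limit independent of $s$.

(ii) Let $a_n=\mathsf M^s[V(s_n);\ \rho\ge n]$ and choose $L$ with $C\theta^L\le1/2$. Then $a_{n+L}\le a_n/2+C\,\mathsf M^s(\rho\ge n)$, and $a_n\le CV(s)$ for $n<L$. Sum over $n$.

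(iii) The sequence $\sup_s\mathsf Q^s[e^{-Z_n/2}]$ is at most $1$ and is submultiplicative. Now use (C3).

(iv) The function $\phi(s)=\mathsf Q^s[Z_1]$ satisfies $|\phi|\le CV^{1/4}$, and $\operatorname{var}_j\phi\le C\theta^j$ for $j\ge d$. Put
$$
I=\mathsf Q(\phi),\qquad h(s)=\sum_{n\ge0}(\mathsf Q^s[\phi(s_n)]-I).
$$
Part (iii) and Jensen's inequality give $I>0$.

The $n$th term is bounded in absolute value both by $C\theta^{n/4}V(s)$ and by $C(\theta^nV(s))^{1/4}+C$. Using the second bound for $n\le4\log V(s)/|\log\theta|$ and the first afterwards gives $|h|\le CV^{1/4}$. Each term is regular, and the series converges uniformly after division by $V$. Hence $h$ is regular.

Finally, $Z_n+h(s_n)-nI$ is a martingale whose absolute increments have conditional mean at most $CV(s_{n-1})$. Part (ii) justifies optional stopping, which gives (3.1). ∎

**Proof of Lemma 2.** By Lemma 1(iii), $\mathsf Q^s(Z_n<x)\le Ce^{x/2}\theta^n$. Summing over $n$, with each term also bounded by $1$, proves the first assertion. The same estimate, applied after the first visit, bounds the expected number of visits of $Z_n$ to any unit interval by $C$.

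By (C2), choose $L$ and a large $K_0$ such that $\mathsf Q^s[V(s_L)]\le V(s)/2$ whenever $V(s)>K_0$. Let $t_0=0$, and let $t_1<t_2<\cdots$ be the positive multiples of $L$ at which $V(s_n)\le K_0$. Then $\mathsf Q^s(t_1>nL)\le C2^{-n}V(s)$. Put
$$
\Sigma_i=\sum_{t_i<n\le t_{i+1}}\big(|Z_n-Z_{n-1}|+V(s_n)^{1/4}\big).
$$
Hölder's inequality, (C3) and Lemma 1(ii) give
$$
\mathsf Q^s[\Sigma_0^{7/2}]\le\mathsf Q^s[t_1^{21}]^{1/8}\ \mathsf Q^s\Big[\sum_{n=1}^{t_1}\big(|Z_n-Z_{n-1}|+V(s_n)^{1/4}\big)^4\Big]^{7/8}\le CV(s).
$$

The case $\sigma(b)=0$ of (3.2) is immediate. If $t_i<\sigma(b)\le t_{i+1}$, then each of $|Z_{\sigma(b)}-b|$, $V(s_{\sigma(b)})^{1/4}$ and $|Z_{t_i}-b|$ is at most $c+\Sigma_i$. For $i\ge1$, the conditional expectation at time $t_i$ of
$$
(c+\Sigma_i)^2\,1_{\{c+\Sigma_i\ge|Z_{t_i}-b|\}}
$$
is at most $C(1+|Z_{t_i}-b|)^{-3/2}$. By the bound on visits, the sum of these terms over $i\ge1$ has expectation at most $C$. The term $i=0$ contributes at most $CV(s)$. This proves (3.2). The bounds on $g_1$ and $g_2$ follow from their definitions. ∎

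**Proof of Lemma 3.** The argument follows the Choquet–Deny approach to renewal theory, used for Markov random walks by Kesten [8]. Let $g$ be $g_1$ or $g_2$, fix $a\in(0,1]$, and put
$$
G(b,s)=\frac1a\int_b^{b+a}g(u,s)\,du\quad(b\ge1),\qquad G(b,s)=G(1,s)\quad(b<1).
$$
Constants may depend on $a$.

*Step 1: regularity.* We have $|G|\le CV^{1/2}$. By Lemma 2, applied at time $\sigma(b)$, we have $\mathsf Q^s[\sigma(b+a)-\sigma(b)]\le C$. Hence $|g(b+a,s)-g(b,s)|\le C$, and $G$ is Lipschitz in $b$ uniformly in $s$.

Let $s\sim_js'$ with $j$ large, and put $\eta=\delta_j+\omega_j$. On a common observation path, the test started from $s'$ at level $b$ stops between the tests started from $s$ at levels $b-\eta$ and $b+\eta$. By (2.2), therefore,
$$
g_2(b,s')\le e^{\delta_j+\eta}g_2(b-\eta,s).
$$
For $g_1$, let $\rho$ be the test started from $s$ at level $b+\eta$. Applying (3.1) under $\mathsf Q^{s'}$ gives
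$$
g_1(b,s')\le\mathsf Q^{s'}\big[Z(Y_1\cdots Y_\rho\mid s')-b+h(s'_\rho)\big].
$$
Interpolating the two bounds on $h$ gives $|h(s'_\rho)-h(s_\rho)|\le C(\operatorname{var}_jh)^{1/3}V(s_\rho)^{1/2}$. By (2.2) and (3.2), it follows that
$$
g_1(b,s')\le g_1(b+\eta,s)+\varepsilon_jV(s),\qquad\varepsilon_j\to0 .
$$
Averaging in $b$, using the Lipschitz property, and interchanging $s$ and $s'$, we obtain in both cases
$$
\sup_b\operatorname{var}_jG(b,\cdot)\to0. \tag{A.1}
$$

*Step 2: harmonicity.* For $b\ge1$, write $G(b,s)=\mathsf Q^s[F]$, where $F$ is the average over $u\in[b,b+a]$ of the terminal variable defining $g(u,s)$. By (3.2), $\mathsf Q^s[F^2]\le CV(s)$.

For a stopping time $\rho$, on $\{\rho\le\sigma(b),\ b-Z_\rho\ge1\}$, the conditional mean of $F$ at time $\rho$ is $G(b-Z_\rho,s_\rho)$. If $\rho$ is a fixed $n$ or the return time $t_1$, this event has probability tending to one as $b\to\infty$. By the Cauchy–Schwarz inequality,
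$$
G(b,s)=\mathsf Q^s[G(b-Z_\rho,s_\rho)]+o(1), \tag{A.2}
$$
uniformly on sublevel sets of $V$.

*Step 3: invariance under periods.* Let $t$ be a period. The function $D(b,s)=G(b+t,s)-G(b,s)$ is bounded. Put
$$
D^*=\limsup_{b\to\infty}\ \sup_{V(s)\le K_0}D(b,s).
$$
By (A.2) with $\rho=t_1$, the corresponding upper limit over any other sublevel set is at most $D^*$.

Choose $b_i\to\infty$ and histories $s^{(i)}$ with $V(s^{(i)})\le K_0$ and $D(b_i,s^{(i)})\to D^*$. For fixed $n$, under $\mathsf Q^{s^{(i)}}$, the bounded variable $D(b_i-Z_n,s_n)$ has mean tending to $D^*$, by (A.2). It is also at most $D^*+o(1)$ in probability, by tightness of $(Z_n,V(s_n))$. Hence it converges to $D^*$ in probability.

By (C2) and (2.2), the densities of $(Y_1,\dots,Y_n)$ under these laws have a common positive minorant for $n\ge d$. Along a diagonal subsequence, therefore,
$$
D\big(b_i-Z(y\mid s^{(i)}),\ s^{(i)}y\big)\to D^* \tag{A.3}
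$$
for almost every string $y$ of each length $n\ge d$.

Fix $N$, $\varepsilon$, and a large $j$ for which the set (2.1) has positive measure. Choose $N$ triples $(y,w,y')$ from that set, and a string $z\in\mathbb X^j$ with $V(z)\le K_0$. Such strings $z$ have positive measure by (C2).

For $0\le l\le N$, form $\mathbf y_l$ by concatenating the first $l$ triples as $ywy'$, the remaining triples as $yy'$, and finally $z$. Each $\mathbf y_l$ is a coordinate projection of the chosen data. So the data can be chosen to make (A.3) hold for all $\mathbf y_l$. By (2.2),
$$
\big|Z(\mathbf y_l\mid s^{(i)})-Z(\mathbf y_{l-1}\mid s^{(i)})-t\big|\le\varepsilon+3\delta_j .
$$
All the strings end in $z$. Summing (A.3) over $\mathbf y_1,\dots,\mathbf y_N$ therefore gives a sum that telescopes up to the errors controlled in Step 1:
$$
ND^*\le C+CN\Big(\varepsilon+\delta_j+\sup_b\operatorname{var}_jG(b,\cdot)\Big).
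$$
Hence $D^*\le0$. Applying the same argument to $-G$ shows that $D\to0$ uniformly on sublevel sets.

The numbers $t$ with this property form a subgroup of $\mathbb R$, which is closed by the Lipschitz bound. By (C4) it is all of $\mathbb R$, and the convergence is locally uniform in $t$.

Now (A.2) gives $G(b,s)=\mathsf Q^s[G(b,s_n)]+o(1)$ for each $n$. By (A.1), Lemma 1(i) applies to $G(b,\cdot)$ uniformly in $b$. Consequently, for every $K$,
$$
\sup\big\{|G(b+t,s)-G(b,s')|:\ |t|\le K,\ V(s)\le K,\ V(s')\le K\big\}\to0. \tag{A.4}
$$

*Step 4: existence of the limit.* Let $b>b_0$, with $b_0$ large. Let $\rho$ be the first time that $Z_n\ge b-b_0$, and let $\chi$ be the overshoot. Then $\rho\le\sigma(b)$. By (3.2), the event $\{\chi\le K,\ V(s_\rho)\le K\}$ has probability at least $1-CV(s)/\sqrt K$.

On this event, the conditional mean of $F$ is $G(b_0-\chi,s_\rho)$. By (A.4), this differs from $G(b_0,\varnothing)$ by $o(1)$ as $b_0\to\infty$. On the complement, use the second moment bound for $F$. Letting $b_0\to\infty$ and then $K\to\infty$ gives
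$$
\sup_{b>b_0}|G(b,s)-G(b_0,\varnothing)|\to0
$$
uniformly on sublevel sets. Thus $G(b,s)$ converges to a constant.

It remains to remove the averaging. The function $g_1(b,s)+b$ is nondecreasing in $b$, and $e^{-b}g_2(b,s)$ is nonincreasing. For the respective averages $G$, this gives
$$
G(b-a,s)-a\le g_1(b,s)\le G(b,s)+a,\qquad
e^{-a}G(b,s)\le g_2(b,s)\le e^aG(b-a,s).
$$
Letting $a\to0$ proves both convergences. Positivity of $\zeta_\beta$ follows from Jensen's inequality and (3.2). ∎
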